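# Limit motions of concentrated vortices without the sign condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorems that derive the point-vortex system from the planar Euler equations assume that each blob of vorticity has one sign. We show that without this assumption the point-vortex law is lost, and we determine what is left of it. A collision-free motion of $N$ points is a limit of smooth Euler flows, issued from blobs that are bounded in $L^1$ and satisfy all the other usual hypotheses, if and only if it is Lipschitz and conserves the linear and angular impulses. An arbitrarily small amount of opposite vorticity already changes the limit, and the effect is quadratic in that amount. More generally, we characterize all weak limits of smooth Euler flows with vorticity bounded in $L^1$: the classical a priori estimate is the only constraint. The proofs use a tiny vortex pair that bounces between the vortices and is invisible in the limit.

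## 1. Introduction

Sharply concentrated vortices in an ideal fluid are commonly replaced by point vortices. The justification of this model from the Euler equations began with Marchioro and Pulvirenti [MP83]. It has since been extended to longer times and other geometries, recently to the rotating sphere by Donati and Roulley [DR26]. These localization theorems require each blob to have a definite sign. We ask which motions can occur when it does not, and we give a complete answer in the plane.

### 1.1 Point-vortices and vorticity confinement

We identify $\mathbb R^2$ with $\mathbb C$, write $x^\perp=ix$, and absorb the factor $1/2\pi$ in the unit of time. The Euler equations read
$$\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=K*\omega,\qquad K(x)\triangleq\frac{x^\perp}{|x|^2}.\tag{1.1}$$
For nonzero circulations $\Gamma_1,\dots,\Gamma_N$, the point-vortex system is
$$\dot x_j=V_j(x)\triangleq\sum_{k\ne j}\Gamma_kK(x_j-x_k).\tag{1.2}$$
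It conserves the energy $H(x)\triangleq\sum_{j<k}\Gamma_j\Gamma_k\log|x_j-x_k|$ and the two impulses
$$\sum_j\Gamma_jx_j,\qquad\sum_j\Gamma_j|x_j|^2.\tag{1.3}$$
Given distinct points $x_1^0,\dots,x_N^0$, consider initial data of the following kind.

**Hypothesis 1.1.** There are constants $A,\eta$ such that, for all small $\varepsilon>0$:

- $\omega_0^\varepsilon=\sum_j\omega^\varepsilon_{0,j}$, with $\operatorname{supp}\omega^\varepsilon_{0,j}\subset B(x_j^0,\varepsilon)$ and $\int\omega^\varepsilon_{0,j}=\Gamma_j$;
- $\|\omega_0^\varepsilon\|_{L^\infty}\le\varepsilon^{-\eta}$ and $\|\omega_0^\varepsilon\|_{L^1}\le A$.

We say that a family of solutions *converges* to the measures $(\omega_t)_{t\in[0,T]}$ if its pairing with every $\phi\in C_c^\infty(\mathbb R^2)$ converges to $\langle\omega_t,\phi\rangle$, uniformly in $t$.

The *sign condition* is $\omega^\varepsilon_{0,j}/\Gamma_j\ge0$. Under Hypothesis 1.1 and the sign condition, the solutions converge to $\sum_j\Gamma_j\delta_{x_j(t)}$, where $x$ solves (1.2), on any interval free of collisions [MP93, CM15]. For uniformly separated trajectories the approximation lasts for times of order $|\log\varepsilon|$ [BM18, DR26]. An instability of (1.2) can end it on that time scale [Do24], while nearly circular blobs stay concentrated for power-law times [Me25]. To our knowledge, it was not known whether the sign condition is needed for convergence on a fixed time interval.

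### 1.2 Weak limits of flows with integrable vorticity

For a test function $\phi$, set
$$\mathcal D\phi\triangleq\Big(\partial_{12}\phi,\ \tfrac12(\partial_{22}-\partial_{11})\phi\Big),\qquad[\phi]\triangleq\|\mathcal D\phi\|_{L^\infty}.$$
For a unit vector $e$ with complex square $e^2$, one has $e^\perp\cdot\nabla^2\phi\,e=\mathcal D\phi\cdot e^2$. Hence the kernel in the symmetrized formulation of Schochet [Sc95],
$$\frac{d}{dt}\int\phi\,\omega=\frac12\iint\big(\nabla\phi(x)-\nabla\phi(y)\big)\cdot K(x-y)\,\omega(x)\omega(y)\,dx\,dy,\tag{1.4}$$
is bounded by $[\phi]$. Every limit of solutions with $\|\omega\|_{L^1}\le A$ therefore satisfies
$$|\langle\omega_t-\omega_s,\phi\rangle|\le\Lambda\,|t-s|\,[\phi]\qquad\text{for all }\phi\in C_c^\infty,\ s,t\in[0,T],\tag{1.5}$$
with $\Lambda=A^2/2$.

For nonnegative vorticity and locally bounded energy, the limit solves (1.1) by Delort's theorem [De91]. Without the energy bound it does so up to a defect carried by its atoms [Po02]. The study of such limits for vorticity of both signs goes back to DiPerna and Majda [DM87].

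### 1.3 Main results

Let $N\ge2$. A continuous collision-free path $x:[0,T]\to(\mathbb R^2)^N$ is a *limit motion* if there are smooth data satisfying Hypothesis 1.1 at the points $x_j(0)$ whose solutions converge to $\sum_j\Gamma_j\delta_{x_j(t)}$.

**Theorem 1.1 (Classification of the limit motions).** *A continuous collision-free path is a limit motion if and only if it is Lipschitz and the two impulses (1.3) are constant along it.*

For instance, any configuration can be held at rest, a counter-rotating pair can travel backwards, and two equal vortices can turn at any prescribed bounded angular velocity.

The next result measures how much opposite vorticity is needed. We call a limit motion *$\gamma$-realizable* if its data can be chosen with $\eta=170$ and
$$\limsup_{\varepsilon\to0}\|\omega_0^\varepsilon\|_{L^1}\le\sum_j|\Gamma_j|+2\gamma.\tag{1.6}$$

**Theorem 1.2 (Effect of a small amount of opposite vorticity).** *Let $\gamma>0$, and let $\lambda_{jk}=\lambda_{kj}\ge0$ be measurable functions of time with $\sum_{j<k}\lambda_{jk}=\gamma^2$. Every collision-free solution of*
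$$\Gamma_j\dot x_j=\sum_{k\ne j}\big(\Gamma_j\Gamma_k+\lambda_{jk}(t)\big)K(x_j-x_k)\tag{1.7}$$
*is $\gamma$-realizable. Conversely, a limit motion whose data obey (1.6) satisfies $|\dot x-V(x)|\le C\gamma^2$ almost everywhere. The constant $C$ depends only on the circulations and on the least distance between the points.*

Finally, we drop the assumption that the limit is atomic. Let $\mathcal W(A)$ be the set of limits on $[0,T]$ of smooth, compactly supported solutions $\omega^n$ of (1.1) with $\limsup\|\omega^n\|_{L^1}\le A$.

**Theorem 1.3 (Weak closure of the smooth Euler flows).** *A family of signed measures $(\omega_t)_{t\in[0,T]}$ belongs to some $\mathcal W(A)$ if and only if $\sup_t\|\omega_t\|<\infty$ and (1.5) holds for some $\Lambda$. In that case one can take $A=C\big(\sup_t\|\omega_t\|+\sqrt\Lambda\big)$, with $C$ an absolute constant.*

In particular, every $\omega\in C_c^\infty([0,T]\times\mathbb R^2)$ with constant $\int\omega$, $\int x\omega$ and $\int|x|^2\omega$ is such a limit (Remark 5.1). No forcing is used anywhere.

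### 1.4 Comments on the results and main ideas

A pair of circulations $\pm\gamma$ and size $d$ has impulse of order $\gamma d$ and speed of order $\gamma/d$. It tends weakly to zero with $d$, but its flux of impulse stays of order $\gamma^2$. If it bounces between two vortices, it exerts a finite force on them.

We give the pair a net circulation of order $d$, so that it flies along circles of finite radius. Short arcs then push the vortices, long arcs pull them, and triangular circuits supply the remaining directions. Each bounce is very unstable. This allows one initial angle to select an entire itinerary of about $1/d$ bounces.

Several ingredients have precedents.

- Fast dipoles carry the Reynolds stress in the convex integration scheme of Bruè, Colombo and Kumar [BCK24], which produces non-smooth weak solutions.
- The circular motion of an unbalanced pair is studied in [DGK24], billiard-like motion of dipoles in [FW26], and three-vortex scattering in [Ar79, AGO24].
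- Following chains of near collisions, and steering slow variables by a fast itinerary, are ideas from Hamiltonian dynamics [BoM00, BG08].
- Lemma 2.1 is a simplified form of Meyer's method [Me25].

The kinetic energy of our flows is not uniformly bounded, so the finite-energy problem of [DM87] is not settled here. The exponent $170$ is not optimized, and we treat neither the scaling $\eta=2$ nor the sphere.

Section 2 contains two preliminary lemmas, and Section 3 the main construction. Theorems 1.1 and 1.2 are proved in Section 4, and Theorem 1.3 in Section 5. A relaxation lemma is placed in the appendix.

## 2. Estimates on vortex cores and on a single encounter

### 2.1 Confinement of circular cores

We use the following standard fact from Yudovich's theory [Y63]. For data that are uniformly bounded and supported in a fixed ball, the flow map depends continuously on the datum in $L^1$, uniformly on bounded time intervals.

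Let $\nu$ be the uniform probability density on a set of area $\pi a^2$, and $\nu^*$ the one on $B(0,a)$. Put
$$\Delta(s)\triangleq\iint_{|x-y|<s}\big(\nu^*(x)\nu^*(y)-\nu(x)\nu(y)\big)\,dx\,dy.$$
Riesz's inequality gives $\Delta\ge0$. Its sharpened form [Ch17, FL21] gives an absolute $c>0$ such that
$$\Delta(s)\ge c\,\inf_b\|\nu-\nu^*(\cdot-b)\|_{L^1}^2\qquad\text{for }a/2\le s\le a.$$
Define the energy defect
$$D(\nu)\triangleq\iint\log|x-y|\,\big(\nu(x)\nu(y)-\nu^*(x)\nu^*(y)\big)\,dx\,dy=\int_0^\infty\Delta(s)\frac{ds}s.$$
For $s\ge2a$, $\Delta(s)$ is the mass of the pairs at distance at least $s$. Using $s\in[a/2,a]$ and then $s\in[2a,3a]$, we find, when $D(\nu)$ is small, a point $b$ with
$$\|\nu-\nu^*(\cdot-b)\|_{L^1}\le C\sqrt{D(\nu)},\qquad\int_{|x-b|>4a}\nu\le C\,D(\nu).\tag{2.1}$$

**Lemma 2.1.** *Fix the number of vortices and a compact set of nonzero circulations, and let $a$ be small. Let $\omega=\sum_j\Gamma_j\nu_j$ solve (1.1), where $\nu_j$ is transported by the flow and is initially the uniform probability density on a disc of radius $a$. Let $z_j(t)$ be its center of mass. If $T_1\le a^{-1/8}$ and the centers are at mutual distances at least $1$ on $[0,T_1]$, then on this interval*
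$$\operatorname{supp}\nu_j\subset B(z_j,a^{1/4}),\qquad\Big|\dot z_j-\sum_{k\ne j}\Gamma_kK(z_j-z_k)\Big|\le Ca^3.$$

*Proof.* We argue by continuity. Assume that $D(\nu_j)\le a^{5/2}$ and $\operatorname{supp}\nu_j\subset\bar B(z_j,a^{1/4})$ for all $j$ up to some time. We improve both bounds.

By (2.1), $|z_j-b|\le Ca^{9/4}$. With a complex square in the first integral, (2.1) also gives
$$\Big|\int(x-z_j)^2\nu_j\Big|+\int|x-z_j|^3\nu_j\le Ca^3.$$
So if $f$ is harmonic near the support, with bounded second and third derivatives, then $\int f\nu_j=f(z_j)+O(a^3)$. We apply this in each variable to $K(x-y)$ and to $\log|x-y|$. This proves the estimate on $\dot z_j$, and shows that the conserved energy satisfies
$$\frac12\iint\log|x-y|\,\omega(x)\omega(y)=\text{const}+\frac12\sum_j\Gamma_j^2D(\nu_j)+H(z)+O(a^3).$$
Since $\nabla H$ is bounded and $\nabla H\cdot V=0$, we have $\frac d{dt}H(z)=O(a^3)$. The defects vanish initially, so $D(\nu_j)\le Ca^3(1+t)\le Ca^{23/8}$. This improves the first bound.

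Now let $z_j+w(t)$ be a particle of the $j$-th patch, with $a^{1/4}/2\le|w|\le a^{1/4}$. Set
$$\Psi(t,w)\triangleq\Gamma_j\log|w|+\sum_{k\ne j}\Gamma_k\Big(\log\frac{|w+z_j-z_k|}{|z_j-z_k|}-\frac{w\cdot(z_j-z_k)}{|z_j-z_k|^2}\Big).$$
The sum and its partial time derivative are $O(|w|^2)$.

The part of $\nu_j$ outside $B(z_j,5a)$ has mass $O(a^{23/8})$ and density $O(a^{-2})$. By the inequality $\|K*f\|_\infty\le C\|f\|_1^{1/2}\|f\|_\infty^{1/2}$, it induces a velocity $O(a^{7/16})$. The remaining part of $\nu_j$ induces $K(w)+O(a^{1/2})$. Therefore $\dot w=\nabla_w^\perp\Psi+O(a^{7/16})$, and
$$\Big|\frac d{dt}\Psi(t,w(t))\Big|\le Ca^{3/16}.$$
In a time $a^{-1/8}$, $\Psi$ changes by $O(a^{1/16})$. Crossing the annulus would change it by $|\Gamma_j|\log2+o(1)$. This improves the second bound. ∎

### 2.2 Scattering of a dipole by a vortex

Consider three point vortices $z_+,z_-,x$ with circulations $1,-1,\Gamma$, where $\Gamma\ne0$. Put
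$$P\triangleq z_+-z_-,\qquad\zeta=\zeta_1+i\zeta_2\triangleq\frac{\frac12(z_++z_-)-x}{P},\qquad G(\zeta)\triangleq\Big(2\zeta_1-\frac1\Gamma\Big)\left|\frac{\zeta+1/2}{\zeta-1/2}\right|^{2\Gamma}.$$
A distant dipole moves in the direction $-iP$. It approaches $x$ when $\zeta_2>0$, and $\zeta_1$ is then its impact parameter in units of $|P|$.

**Lemma 2.2.** *The function $G$ is conserved. There are a compact interval $J$, a continuous function $\Theta:J\to\mathbb R$ whose range has length at least $3\pi$, and $M_0$, with the following property for all $M_1,M_2\ge M_0$.*

*A solution with $G\in J$ and $\zeta_2=M_1$ reaches $\zeta_2=-M_2$ in a time $O((M_1+M_2)|P|^2)$. Meanwhile $\zeta_1$ is bounded, $|P|$ is comparable to its initial value, and all distances are at least $c|P|$. The total change of $\log P$ is $i\Theta(G)+O(1/M_1+1/M_2)$.*

*Proof.* We may assume $\Gamma>0$, by reflecting the plane, reversing all circulations and exchanging $z_\pm$. In the time $d\tau=dt/|P|^2$, the equations give
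$$\zeta'=-i\,\frac{\bar\zeta^2+\frac34-2\Gamma\zeta_1}{\bar\zeta^2-\frac14},\qquad(\log P)'=\Gamma\,\frac{2\zeta_1\zeta_2+i\,(\zeta_2^2+\frac14-\zeta_1^2)}{|\zeta^2-\frac14|^2}.\tag{2.2}$$
The energy shows that $|P|\,\big|\frac{\zeta+1/2}{\zeta-1/2}\big|^{-\Gamma}$ is constant. The angular impulse about the center of vorticity is $|P|^2(2\zeta_1-1/\Gamma)$. Hence $G$ is conserved. The imaginary axis is invariant, and $G=-1/\Gamma$ on it.

On $(-\infty,-\frac12]$, $G$ increases from $-\infty$ to $0$. On $(-\frac12,0)$ we have $|G|\le\Gamma^{-1}e^{-6\Gamma|\zeta_1|}<1/\Gamma$. So each level $g\le-1/\Gamma$ meets the negative real axis at exactly one point, which lies to the left of $-\frac12$ and depends continuously on $g$.

The forward orbit of this point enters the quadrant $\{\zeta_1<0,\ \zeta_2<0\}$. There $|P|$ increases strictly by (2.2), and therefore so does $\zeta_1$. Thus the orbit never leaves the quadrant, and its limit points, if any, lie on the imaginary axis. It also stays away from $-\frac12$, where $G=0$.

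If $g<-1/\Gamma$, there are no limit points, so $\zeta_2\to-\infty$. By the symmetry $\zeta(\tau)\mapsto\bar\zeta(-\tau)$, the backward orbit is the mirror image of the forward one. When $\zeta_1$ is bounded and $|\zeta_2|$ is large, we have $\zeta'=-i+O(\zeta_2^{-2})$ and $(\log P)'=O(\zeta_2^{-2})$. The total change $\Theta(g)$ of $\arg P$ is therefore finite and continuous in $g$.

For large $|\zeta_2|$, the equation $G=g$ forces $\zeta_1$ to be bounded, and then $\partial_{\zeta_1}G=2+o(1)$. So every point of this level with large $\zeta_2$ is on the orbit just described. This proves the stated estimates for any compact $J\subset(-\infty,-1/\Gamma)$.

It remains to show that $\Theta$ is unbounded. If $\zeta_1<0$ is bounded and $|\zeta_2|$ is large, then
$$-\Gamma G=(1+2\Gamma|\zeta_1|)\Big(1+\frac{2|\zeta_1|}{|\zeta+1/2|^2}\Big)^{-\Gamma}>1.$$
So the forward orbit with $g=-1/\Gamma$ is bounded, and $\zeta_1\to0$ along it. By (2.2), $\arg P\to+\infty$ along it. On all the forward orbits considered, $\arg P$ increases for ever once $\zeta_1>-\frac12$. Continuous dependence now gives $\Theta(g)\to+\infty$ as $g\uparrow-1/\Gamma$. ∎

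## 3. Steering the vortices with a fast pair

### 3.1 The averaged system

Fix $\gamma,\rho_0>0$ and a collision-free configuration $x^0$. Define
$$\rho(x)\triangleq\rho_0\exp\frac{H(x)-H(x^0)}{\gamma^2},\qquad\mathcal O\triangleq\{x:\ 0<|x_j-x_k|<\rho(x)\text{ for all }j\ne k\}.$$
For $x\in\mathcal O$ and $j\ne k$, two counterclockwise circular arcs of radius $\rho(x)$ go from $x_j$ to $x_k$, a short one and a long one. An *arc* $\alpha$ is a choice of $j$, $k$ and one of these two. Its opening angle $\theta_\alpha\in(0,\frac\pi3)\cup(\frac{5\pi}3,2\pi)$ and its center
$$q_\alpha=\frac{x_j+x_k}2+\rho\cos\frac{\theta_\alpha}2\,\frac{(x_k-x_j)^\perp}{|x_k-x_j|}\tag{3.1}$$
are smooth functions of $x$.

An arc is *free* at $x$ if it contains no vortex other than its ends. This is an open condition. Cutting an arc at the vortices that lie on it produces a chain of free arcs with the same center.

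A *cycle* $\mathcal C$ is a closed chain of arcs. It is free if all its arcs are. We associate with it a period and a vector field:
$$p_{\mathcal C}\triangleq\frac{\rho^2}{\gamma^2}\sum_{\alpha\in\mathcal C}\theta_\alpha,\qquad\Gamma_jY_{\mathcal C,j}\triangleq\frac1{p_{\mathcal C}}\Big(\sum_{\alpha\text{ ends at }j}q_\alpha-\sum_{\alpha\text{ starts at }j}q_\alpha\Big).\tag{3.2}$$

**Proposition 3.1.** *Let $y:[0,T]\to\mathcal O$ be continuous, with $y(0)=x^0$. Suppose that $[0,T]$ is divided into finitely many closed intervals, on each of which $\dot y=V(y)+Y_{\mathcal C}(y)$ for a cycle $\mathcal C$ that is free along $y$. Then $y$ is $\gamma$-realizable.*

### 3.2 Proof of Proposition 3.1

**Step 1: the itinerary.** Prolong $y$ slightly beyond $T$ with its last cycle, and put $d\triangleq\varepsilon^2/4$. On an interval with cycle $\mathcal C$, assign one repetition of $\mathcal C$ to each step of length $d$ in the variable $\int dt/p_{\mathcal C}(y)$. At each junction, insert a chain of at most $N$ arcs, free at the junction, leading to the start of the next cycle.

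We obtain consecutive arcs $\alpha_1,\dots,\alpha_{n_*}$, with $n_*=O(1/d)$. Each has a nominal time $\hat t_n$, which is the start of its step or the time of its junction. Put $\hat x_n\triangleq y(\hat t_n)$. The arc $\alpha_n$ drawn for $\hat x_n$ is the *nominal arc*, with center $\hat q$ and opening $\hat\theta$. By compactness, the nominal arcs stay at distance at least $c$ from the vortices other than their ends, and $|\sin\hat\theta|\ge c$.

We choose a small $\kappa>0$, then a large $M$, and then take $d$ small. Constants do not depend on these three numbers unless they carry the subscript $M$. In this proof, $o(1)$ means $O(1/M)+O_M(d^{1/4})$.

Suppose that $\alpha_n$ ends at the vortex $k$. Let $\vartheta_n$ be the angle from the final tangent of the nominal arc to the initial tangent of the next one. Apply Lemma 2.2 with $\Gamma=\Gamma_k/\gamma$. After changing $\vartheta_n$ by a multiple of $2\pi$, we can choose a closed interval $J_n\subset J$ on which $|\Theta-\vartheta_n|\le\kappa$, with the values $-\kappa$ and $\kappa$ of $\Theta-\vartheta_n$ taken at its two ends.

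**Step 2: the data.** We use $N+2$ circular patches of radius $d^{42}$. The first $N$ are centered at the points $x_j^0$ and have circulations $\Gamma_j$, except that we subtract $d$ from the one where $\alpha_1$ starts. The other two form the *pair*, with circulations $\pm\gamma+d/2$. Denote the centers of mass by $x_j(t)$ and $z_\pm(t)$, and put
$$P=z_+-z_-,\qquad m=\frac{z_++z_-}2,\qquad h=-\frac{iP}{|P|},\qquad R=\frac{\gamma|P|}d,\qquad q=m+\frac{\gamma P}d=m+iRh.$$
An isolated pair of point vortices with these circulations has $q$ and $R$ constant. Its midpoint runs counterclockwise around the circle of center $q$ and radius $R$, with heading $h$ and angular speed $\gamma^2/(R^2d)$.

Let $\alpha_n$ start at $j$, and let $\hat h_n$ be its nominal initial tangent. We say that the pair *departs along $\alpha_n$ with error $s$*, where $|s|\le2\kappa$, at a time when
$$|x-\hat x_n|\le d^{1/4},\qquad h=e^{is}\hat h_n,\qquad m-x_j=\ell\,(h+o(1)),\qquad cMd\le\ell\le\sqrt d.$$
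At time $0$ we take $R=\rho_0$, $h=e^{is_0}\hat h_1$ and $m=x_j^0+\sqrt d\,h$, where $j$ is the start of $\alpha_1$. The number $s_0\in[-\kappa,\kappa]$ is our only free parameter. These data satisfy Hypothesis 1.1 with $\eta=170$, as well as (1.6).

Apply Lemma 2.1 after dividing lengths by $d^2$ and times by $d^4$, so that $a=d^{40}$. As long as $t\le T+1$ and the $N+2$ centers are $d^2$ apart, each patch lies within $d^{12}$ of its center. The centers then solve the $(N+2)$-vortex system up to an error $d^{10}$. All distances will be at least $cd$ in the steps below, so this remains valid throughout.

Put $r\triangleq\min_l|m-x_l|$. When $|P|$ is comparable to $d$ and $cMd\le r\le C$, the equations give
$$\dot m=-\gamma K(P)+O\Big(\frac1r\Big),\quad\dot P=dK(P)+O\Big(\frac d{r^2}\Big),\quad\dot q=O\Big(\frac1{r^2}\Big),\quad\dot x=V(x)+O\Big(\frac d{r^2}\Big).\tag{3.3}$$
In the same regime, the energy of the $N+2$ centers equals $H(x)-\gamma^2\log|P|+O(d/r+d|\log d|)$. This energy varies by at most $Cd^8$ during the whole motion. Comparing with time $0$, where $r=\sqrt d$, we get
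$$R=\rho(x)\big(1+O(d/r+\sqrt d)\big).\tag{3.4}$$

**Step 3: one flight.** Suppose that the pair departs along $\alpha_n$, from $j$ to $k$, with error $s$. Let $\varphi,\varphi_j,\varphi_k$ be the polar angles of $m,x_j,x_k$ about $\hat q$. Call $\varphi-\varphi_j$ and $\varphi_k-\varphi$ the two *gaps*. Initially the first lies in $[cMd,C\sqrt d]$ and the second is $\hat\theta+o(1)$. The *arrival* is the first time at which the second gap equals $Md$.

Assume that $|q-\hat q|+|R-\rho(\hat x_n)|\le C\kappa$, and that both gaps exceed $cMd$. Then $m$ is in a thin neighborhood of the nominal arc, and $r$ is at least $c$ times the smaller gap. By (3.3), the first gap increases and the second decreases, at speeds comparable to $1/d$. Therefore
$$\int\frac{dt}{r^2}\le\frac CM.$$
So $q$ and $R$ vary by $O(1/M)$, and $x$ by $O(d)$. This keeps the assumptions in force. The arrival thus occurs, transversally, after a time $O(d)$. Up to $o(1)$, the point $m$ follows the nominal circle rotated by $s$ about $x_j$.

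At the arrival, put $\zeta=(m-x_k)/P$ and $g_n\triangleq G(\zeta)$, with $\Gamma=\Gamma_k/\gamma$. Since $|\zeta|\ge cM$,
$$g_n=(2\zeta_1-1/\Gamma)(1+o(1)),\qquad\zeta_1=\frac{(m-x_k)\cdot P}{|P|^2}.$$
Decompose vectors in the polar frame about $\hat q$ at the point $m$. The tangential component of $m-x_k$ points backwards and has size comparable to $Md$. The vector $P$ is within an angle $O(\kappa)$ of the inward radial direction. We draw two consequences.

*(a) If $s=\pm\kappa+o(1)$, then $|g_n|\ge c\kappa/d$, and $g_n$ has the sign of $\pm\sin\hat\theta$.* Indeed, rotating the nominal circle about $x_j$ gives
$$|x_k-q|-R=\pm\kappa R\sin\hat\theta+O(\kappa^2)+o(1),$$
and $\zeta_1$ is comparable to this quantity divided by $|P|$.

*(b) If $g_n\in J_n$, then $\zeta_1=O(1)$ and $cM\le\zeta_2\le CM$.* This follows from the same decomposition. In this case the circle passes within $o(1)$ of both ends of the nominal arc. Hence $q=\hat q+o(1)$, and at the arrival $h$ is the nominal final tangent up to $o(1)$.

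In case (b) we need more precision. On the part of the flight where both gaps exceed $\sqrt d$, we have $\int dt/r^2\le C\sqrt d$. There $q$ and $R$ are constant up to $O(\sqrt d)$, and $R=\rho(x)+O(\sqrt d)$ by (3.4). The ends of this part are within $O(\sqrt d)$ of $x_j$ and $x_k$, and the rest of the flight takes a time $O(d^{3/2})$. Let $t_n$ be the time at which the two gaps are equal. With all functions evaluated at $x(t_n)$, we conclude that
$$q(t_n)=q_{\alpha_n}+O(\sqrt d),\qquad\text{duration of the flight}=\frac{d\,\rho^2\theta_{\alpha_n}}{\gamma^2}+O(d^{3/2}).\tag{3.5}$$

**Step 4: one encounter.** Suppose that $g_n\in J_n$. From the arrival on, divide lengths by $d$ and times by $d^2$. The relative positions of $z_+,z_-,x_k$ then obey the three-vortex system with circulations $\gamma,-\gamma,\Gamma_k$, up to an error $O_M(d)$. By (b), the corresponding exact solutions form a compact family of collision-free orbit segments of duration $O(M)$.

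Lemma 2.2 and Gronwall's inequality show that $\zeta_2=-M$ after an original time $O_M(d^2)$. At that time $\zeta_1=O(1)$, the heading has turned by $\Theta(g_n)+o(1)$, and $m-x_k=M|P|(h+o(1))$. So the pair departs along $\alpha_{n+1}$ with error
$$s=\Theta(g_n)-\vartheta_n+o(1),\tag{3.6}$$
provided that $|x-\hat x_{n+1}|\le d^{1/4}$. We verify this next.

**Step 5: the motion of the $N$ vortices.** Let $k$ be the end of $\alpha_n$. Between $t_n$ and $t_{n+1}$, the pair stays at distance at least $c$ from all vortices other than $x_k$. The linear impulse of the pair is $\gamma P+dm=dq$, and the interactions inside the triple $z_+,z_-,x_k$ cancel. Hence
$$\frac d{dt}\big(\Gamma_kx_k+dq\big)=\Gamma_kV_k(x)+O(d),\qquad\dot x_l=V_l(x)+O(d)\quad(l\ne k),$$
up to a change of $O(d^2)$ per flight caused by the circulation subtracted in Step 2. By (3.5), the encounter therefore adds to the point-vortex motion of $x_k$ the displacement
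$$\frac d{\Gamma_k}\big(q_{\alpha_n}-q_{\alpha_{n+1}}\big)+O(d^{3/2}).$$

Sum these displacements and the flight durations, and group them by repetitions of the cycles. By (3.2), one repetition of $\mathcal C$ contributes
$$d\,p_{\mathcal C}(x)\,\big(1,\ V(x)+Y_{\mathcal C}(x)\big)+O_M(d^{3/2})$$
to the increment of $(t,x)$. Each of the finitely many junctions contributes $O(d)$. This is an Euler scheme of step $d$ for the equation satisfied by $(t,y)$ in the variable of Step 1. The discrete Gronwall inequality gives
$$|t_n-\hat t_n|+|x(t_n)-\hat x_n|\le C_M\sqrt d,\tag{3.7}$$
as long as $g_1\in J_1,\dots,g_n\in J_n$. Since $x$ moves by $O_M(d)$ per flight and encounter, this closes the induction in Step 4.

**Step 6: the choice of $s_0$.** We construct nested closed intervals $S_n\subset[-\kappa,\kappa]$ such that $g_n$ maps $S_n$ continuously onto $J_n$, and ends to ends.

Given $S_n$, Steps 3–5 define $g_{n+1}$ on all of $S_n$. It is continuous in $s_0$, because the centers depend continuously on the data and each arrival is a transversal first crossing. By (3.6), the departure errors at the two ends of $S_n$ are $\pm\kappa+o(1)$. By (a), the values of $g_{n+1}$ there lie on opposite sides of $J_{n+1}$. The intermediate value theorem provides $S_{n+1}$. The same argument on $[-\kappa,\kappa]$ provides $S_1$.

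Choose $s_0\in S_{n_*}$. By (3.7), the construction covers $[0,T]$ and $x(t)\to y(t)$ uniformly. The pair contributes $O(d)\|\phi\|_{C^1}$ to $\int\phi\,\omega$. So the solutions converge to $\sum_j\Gamma_j\delta_{y_j(t)}$.

Finally, for each $\varepsilon$ we mollify the datum at a sufficiently small scale. Hypothesis 1.1, the bound (1.6) and the convergence are all preserved. ∎

## 4. Limit motions: proofs of Theorems 1.1 and 1.2

### 4.1 Existence

By a diagonal argument, a collision-free uniform limit of $\gamma$-realizable paths with the same starting point is $\gamma$-realizable.

**Proposition 4.1.** *Let $x:[0,T]\to\mathcal O$ be Lipschitz, with $x(0)=x^0$. Suppose that, almost everywhere, $\dot x-V(x)$ lies in the convex hull of the $Y_{\mathcal C}(x)$ over the cycles with two or three arcs. Then $x$ is $\gamma$-realizable.*

*Proof.* At a given configuration, cut the arcs of $\mathcal C$ into free ones. The angles add and the intermediate centers cancel in (3.2), so $Y_{\mathcal C}$ is unchanged at that configuration. By Lemma A.1, $x$ is therefore a uniform limit of paths to which Proposition 3.1 applies. ∎

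Define the field $X_{jk}$ by
$$\Gamma_j(X_{jk})_j=K(x_j-x_k)=-\Gamma_k(X_{jk})_k,$$
its other components being zero. Consider the cycle $j\to k\to j$ made of two arcs of the same type, with opening $\theta$. Since $|x_j-x_k|=2\rho\sin(\theta/2)$, formulas (3.1) and (3.2) give
$$Y_{\mathcal C}=\gamma^2\,\frac{\sin\theta}\theta\,X_{jk}.\tag{4.1}$$
The coefficient is positive for short arcs and negative for long ones.

*Proof of the first part of Theorem 1.2.* Use short arcs and let $\rho_0\to\infty$. Then $Y_{\mathcal C}\to\gamma^2X_{jk}$, locally uniformly on collision-free configurations. Combine these fields with the weights $\lambda_{jk}(t)/\gamma^2$. The resulting solutions are $\gamma$-realizable by Proposition 4.1, and they converge uniformly to the given solution of (1.7). ∎

The velocities compatible with (1.3) form the space
$$E(x)\triangleq\Big\{v:\ \sum_j\Gamma_jv_j=0,\ \sum_j\Gamma_jx_j\cdot v_j=0\Big\}.$$

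**Lemma 4.2.** *For any radius $\rho>\max|x_j-x_k|$, the convex hull of the $Y_{\mathcal C}(x)$, over the cycles with two or three arcs, is a neighborhood of $0$ in $E(x)$.*

*Proof.* For $\xi\in(\mathbb R^2)^N$, we have
$$p_{\mathcal C}\sum_j\Gamma_jY_{\mathcal C,j}\cdot\xi_j=\sum_{\alpha:\,j\to k}q_\alpha\cdot(\xi_k-\xi_j).\tag{4.2}$$
This vanishes when $\xi_j=ax_j+b$ with $a$ real, because $q_\alpha\cdot(x_k-x_j)=\frac12(|x_k|^2-|x_j|^2)$. So $Y_{\mathcal C}\in E(x)$. It suffices to show that if (4.2) is nonpositive for all these cycles, then $\xi$ has this form.

Both signs occur in (4.1), so $(\xi_j-\xi_k)\cdot(x_j-x_k)^\perp=0$ for all $j,k$. In (4.2) we may then replace $q_\alpha$ by $(x_j+x_k)/2$. The resulting sum changes sign when the cycle is reversed, so it vanishes.

Subtracting some $ax_j+b$, assume that $\xi_1=\xi_2=0$. For $l\ge3$, the triangle $1\to2\to l\to1$ gives $\xi_l\cdot(x_2-x_1)=0$. The relations for the pairs $(l,1)$ and $(l,2)$ give $\xi_l\cdot(x_2-x_1)^\perp=0$. Thus $\xi_l=0$. ∎

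*Proof of sufficiency in Theorem 1.1.* The vector $\dot x-V(x)$ is bounded and belongs to $E(x)$ almost everywhere. Let $L$ be the largest distance between two vortices along the path, and take $\rho_0=4L$. For large $\gamma$, we have $\rho(x(t))\in[2L,8L]$.

At fixed $x$ and $\rho$, the fields $Y_{\mathcal C}$ are proportional to $\gamma^2$, and the space $E(x)$ depends continuously on $x$. By Lemma 4.2 and compactness, their convex hull contains a ball of $E(x(t))$ of radius $c\gamma^2$, with $c$ independent of $t$ and $\gamma$. For large $\gamma$, Proposition 4.1 applies. ∎

### 4.2 Necessary conditions

*Proof of necessity in Theorem 1.1.* A limit motion satisfies (1.5). Taking $\phi$ affine near one vortex and zero near the others shows that the path is Lipschitz.

Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The components of $x\,\chi(|x|/L)$ have seminorm $O(1/L)$. The function $|x|^2\chi(L^{-1}\log|x|)$ also has seminorm $O(1/L)$. Indeed, for $\phi=|x|^2f(\log|x|)$ one computes $|\mathcal D\phi|=|f'+\frac12f''|$. Letting $L\to\infty$ in (1.5) shows that both impulses are constant. ∎

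*Proof of the second part of Theorem 1.2.* Work on a short time interval. Let $\phi$ equal one coordinate function near $x_j$ and vanish near the other vortices. Let $0\le\chi\le1$ be a cutoff equal to $1$ near the vortices, and supported where $\phi$ is locally affine.

Since $\liminf\|\chi\omega^\varepsilon\|_{L^1}\ge\sum_k|\Gamma_k|$, the bound (1.6) gives $\limsup\|(1-\chi)\omega^\varepsilon\|_{L^1}\le2\gamma$. So the part of (1.4) with weight $(1-\chi(x))(1-\chi(y))$ is at most $2\gamma^2[\phi]$ in the limit.

The remaining kernel is continuous and vanishes at infinity. Its contribution converges to the corresponding component of $\Gamma_jV_j(x)$. Hence each component of $\Gamma_j(\dot x_j-V_j(x))$ is bounded by $2\gamma^2[\phi]$. ∎

## 5. General limits: proof of Theorem 1.3

Necessity was shown in Section 1.2. For sufficiency, note that $\mathcal W(A)$ is closed under our notion of convergence, and that $\omega\in\mathcal W(A)$ as soon as $\omega\in\mathcal W(A')$ for all $A'>A$.

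### 5.1 Interactions of either sign at a uniform cost

The value of $\gamma$ obtained in Theorem 1.1 depends on the distances between the vortices. We need a bound that does not.

**Lemma 5.1.** *Let $x$ be a collision-free solution of*
$$\Gamma_j\dot x_j=\sum_{k\ne j}\lambda_{jk}(t)K(x_j-x_k),$$
*where the $\lambda_{jk}=\lambda_{kj}$ are measurable, of any sign, and $\sum_{j<k}|\lambda_{jk}|\le\Lambda$. Then $\sum_j\Gamma_j\delta_{x_j(t)}$ belongs to $\mathcal W\big(C(\sum_j|\Gamma_j|+\sqrt\Lambda)\big)$, with $C$ absolute.*

*Proof.* Put $\Lambda'=\Lambda+(\sum_j|\Gamma_j|)^2$. Then $\dot x-V(x)$ lies in the convex hull of the fields $\pm\Lambda'X_{jk}$. By Lemma A.1, we may assume that on each of finitely many intervals
$$\dot x=V(x)+\lambda X_{jk}(x),$$
for one pair $(j,k)$ and a constant $\lambda=\pm\Lambda'$. Write $\ell=|x_j-x_k|$. After subdividing, there is for each interval a fixed radius $r$, with $\ell<r<2\ell$, such that the circles of radius $r$ about $x_j$ and $x_k$ never contain a vortex during that interval.

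Add a vortex $w$ of small circulation $\mu>0$. Consider (1.7) for these $N+1$ vortices, with $\gamma^2=64\Lambda'$. Suppose that the whole weight $\gamma^2$ is placed on the pair $(j,w)$, and that $w$ stays away from the vortices. Then $w$ turns about $x_j$, on a circle of radius $r$, at the angular speed $\gamma^2/(\mu r^2)+O(1)$. Moreover,
$$\Gamma_j\dot x_j+\mu\dot w=\Gamma_jV_j(x)+O(\mu),\qquad\dot x_l=V_l(x)+O(\mu)\quad(l\ne j).$$

The two circles meet transversally at points $b,b'$. The vector $b'-b$ is perpendicular to $x_j-x_k$, and $|b'-b|\ge\sqrt3\,\ell$. Move $w$ from $b$ to $b'$ around one center and back around the other, switching the weight when $w$ meets the relevant circle. Such a loop takes a time $\Delta t\le16\pi\mu\ell^2/\gamma^2+O(\mu^2)$. It changes $x$ by
$$V(x)\Delta t\pm\mu\ell\,|b'-b|\,X_{jk}(x)+O(\mu^2).$$
We choose the sign by deciding which center to use first.

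For small $\mu$, the increment $\mu\ell|b'-b|$ exceeds $\Lambda'\Delta t$. So we can choose the successive signs to keep the sum of the signed increments within $O(\mu)$ of $\int\lambda\,dt$. Summation by parts and Gronwall's inequality show that the $N$ vortices follow the prescribed path up to $O(\mu)$.

Between two intervals, we bring $w$ to the next loop along a finite chain of intersecting circles that are centered at vortices and contain none. Such a chain exists: alternating between two centers lets the radius grow without bound, large circles of equal radius about two different centers intersect, and only finitely many radii must be avoided for each center. The transfer takes a time $O(\mu)$ and moves $x$ by $O(\mu)$.

We have built a collision-free solution of (1.7) for $N+1$ vortices. Apply Theorem 1.2 and let $\mu\to0$. ∎

### 5.2 Approximation by many vortices

Let $(\omega_t)$ satisfy (1.5), with $A_0\triangleq\sup_t\|\omega_t\|<\infty$.

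**Step 1: smoothing.** Replace $\omega_t$ by its piecewise linear interpolation on a fine time grid. By (1.5) and the Hahn–Banach theorem,
$$\frac d{dt}\langle\omega_t,\phi\rangle=\int\mathcal D\phi\cdot\sigma_t,\tag{5.1}$$
where $\sigma_t$ is a vector measure, piecewise constant in time, of mass at most $\Lambda$.

Mollify $\omega$ and $\sigma$ in space. Then multiply $\omega_0$ and $\sigma$ by a wide cutoff, and redefine $\omega_t$ by (5.1). The mollified $\sigma_t$ belongs to $W^{2,1}$, so the cutoff changes $\omega_t$ by an arbitrarily small amount in $L^1$. We may thus assume that $\omega$ and $\sigma$ are smooth in space and compactly supported in an open disc $B$.

**Step 2: two positive densities.** Let $\beta>0$ be small, and put $g=\sqrt{\omega^2+\beta^2}-\beta$, so that $|\omega|-\beta\le g\le|\omega|$. Take $b_0\in C_c^\infty$ nonnegative and equal to $2$ on $B$, and a probability density $b_1\in C_c^\infty(B)$. Set
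$$f_-\triangleq g+\beta b_0+\Big(A_0-\int g\Big)b_1,\qquad f_+\triangleq f_-+\omega.$$
Both densities are nonnegative, and at least $\beta$ on $B$. Each has constant mass, and their total mass is at most $3A_0+O(\beta)$.

The function $\partial_tf_-$ has zero mean and compact support in $B$. So $\partial_tf_-+\operatorname{div}J_0=0$ for a field $J_0$ that is smooth in space, piecewise continuous in time, and compactly supported in $B$.

**Step 3: short-range interactions.** Let $\chi_\ell(z)=\ell^{-2}\chi_1(z/\ell)$, where $\chi_1$ is a smooth radial probability density supported in $\{\frac12<|z|<1\}$. With $z=x-y$, define
$$\lambda_{++}(x,y)=4\chi_\ell(z)\,\sigma\Big(\frac{x+y}2\Big)\cdot\frac{z^2}{|z|^2},\qquad\lambda_{+-}(x,y)=\lambda_{-+}(y,x)=2\chi_\ell(z)\,J_0(x)\cdot z^\perp,\qquad\lambda_{--}=0.$$
Their total weight satisfies
$$\frac12\sum_{s,s'\in\{\pm\}}\iint|\lambda_{ss'}|\le2\Lambda+O(\ell).\tag{5.2}$$
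Consider the fluxes
$$J_s^\ell(x)\triangleq s\sum_{s'}\int\lambda_{ss'}(x,y)K(x-y)\,dy.$$
By Taylor's formula, $J_-^\ell\to J_0$ and $J_+^\ell\to J_0+J_\sigma$ in $C^1$ as $\ell\to0$. For $\lambda_{++}$, the term of order $1/\ell$ is odd in $z$ and cancels. Symmetrizing as in (1.4) identifies the limit $J_\sigma$:
$$\int J_\sigma\cdot\nabla\phi=2\int\!\!\int_0^{2\pi}\big(\sigma\cdot e^{2i\vartheta}\big)\big(\mathcal D\phi\cdot e^{2i\vartheta}\big)\frac{d\vartheta}{2\pi}\,dx=\int\sigma\cdot\mathcal D\phi.$$
By (5.1), the densities
$$f_s^\ell(t)\triangleq f_s(0)-\int_0^t\operatorname{div}J_s^\ell$$
therefore converge uniformly to $f_s$. They coincide with $f_s$ outside a compact subset of $B$. For small $\ell$ they are nonnegative, and at least $\beta/2$ on $B$.

**Step 4: particles.** Fix such an $\ell$. Take particles with masses $m_j>0$, signs $s_j$ and circulations $\Gamma_j=s_jm_j$. Let them solve the system of Lemma 5.1 with the symmetric weights
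$$\lambda_{jk}=m_jm_k\,\frac{\lambda_{s_js_k}(t,x_j,x_k)}{f^\ell_{s_j}(t,x_j)\,f^\ell_{s_k}(t,x_k)},$$
taken to be zero where the numerator vanishes.

This is a mean-field system with two species. Its kernels vanish near the diagonal, and are bounded and Lipschitz in space, uniformly in time. By construction, $(f_+^\ell,f_-^\ell)$ solves its limiting continuity equations.

Choose initial empirical measures, with the correct total masses, that converge to $f_\pm(0)$. Dobrushin's stability estimate [Dob79] shows that they converge to $f^\ell_\pm(t)$ in the Wasserstein distance $W_1$, uniformly in $t$. Consequently $\sum_{j<k}|\lambda_{jk}|$ converges, uniformly in $t$, to the left side of (5.2).

For $n$ particles, the initial positions that lead to a collision form a finite union of locally Lipschitz images of the sets $[0,T]\times\{x_j=x_k\}$. These sets have dimension $2n-1$, so the union is null. We may therefore take the particle paths to be collision-free.

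Lemma 5.1 applies, with a constant independent of $n$. Letting $n\to\infty$, then $\ell\to0$, and then $\beta\to0$, we obtain $\omega\in\mathcal W\big(C(A_0+\sqrt\Lambda)\big)$. ∎

**Remark 5.1.** Let $\omega\in C_c^\infty([0,T]\times\mathbb R^2)$ have constant $\int\omega$, $\int x\omega$ and $\int|x|^2\omega$. Subtract from $\partial_t\omega$ the adjoint of $\mathcal D$ applied to a bump function times a suitable vector. This also removes its moments against $x_1x_2$ and $x_1^2-x_2^2$. The remainder annihilates all polynomials of degree at most two, so it is a sum of third derivatives of test functions. Every third derivative of $\phi$ is a combination of first derivatives of $\mathcal D\phi$. Hence (1.5) holds, and Theorem 1.3 applies.

## Appendix A. A technical lemma

The following is a variant of the Filippov–Ważewski relaxation theorem.

**Lemma A.1.** *Let $F_1,\dots,F_p$ be smooth vector fields on an open set $\mathcal O$. Let $x:[0,T]\to\mathcal O$ be Lipschitz, with $\dot x\in\operatorname{conv}\{F_i(x)\}$ almost everywhere. Let $(\tilde F_\beta)$ be smooth fields on open sets $U_\beta\subset\mathcal O$. Assume that for each $i$ and each $z\in\mathcal O$ there is $\beta$ with $z\in U_\beta$ and $\tilde F_\beta(z)=F_i(z)$.*

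*Then $x$ is a uniform limit of paths $y$, starting at $x(0)$, which on each of finitely many closed intervals stay in one $U_\beta$ and solve $\dot y=\tilde F_\beta(y)$.*

*Proof.* Fix a compact neighborhood of the path and $\delta\in(0,1)$. By compactness there is $\varrho>0$ with the following property. For each $z$ in this neighborhood and each $i$, some $U_\beta$ contains $B(z,\varrho)$, and $|\tilde F_\beta-F_i|\le\delta$ on that ball.

Take a time step $\tau\ll\varrho$. Suppose that $y$ is built up to time $t$, and put $e(t)=|y(t)-x(t)|$. There are convex weights $a_i$ such that
$$\Big|x(t+\tau)-x(t)-\tau\sum_ia_iF_i(y(t))\Big|\le C\tau\,(e(t)+\tau).$$
For each $i$ in turn, follow for a time $a_i\tau$ the field $\tilde F_\beta$ associated with $i$ and $z=y(t)$. This gives
$$e(t+\tau)\le(1+C\tau)\,e(t)+C\tau(\tau+\delta),$$
where $C$ depends only on the $F_i$. Hence $e\le C(\tau+\delta)$ on $[0,T]$. ∎
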